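\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\xhdr}[1]{\par\vspace{2mm}\noindent{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\PReg}{\tilde{\mathcal{R}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\wid}{\mathrm{width}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Minimax Regret in Contextual Principal-Agent Games:\\ The Exact Price of Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax regret of contextual search in principal-agent games, a model introduced by Feng, Ma, Peng and Wan. A principal offers linear contracts for $T$ rounds, and the costs or the rewards of the actions are linear in an unknown $d$-dimensional vector. The classic Stackelberg regret was known to lie between $T^{\frac12-\frac1{2d}}$ and $T^{1-\Theta(1/d)}$. We show that the optimal regret of deterministic algorithms is
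\[
\Theta\big(\sqrt d\cdot T^{\frac{d-1}{2d-1}}\big)\qquad\text{for } 3\le d\le T/\log^2T,
\]
with absolute constants, and $\Theta(T^{1/4})$ for $d=2$. In particular, regret $O(\sqrt{dT})$ is achievable. For fixed $d\ge3$ we also find the tight dependence on the number $n\ge4$ of actions, and show that randomization does not improve the rate. Finally, we prove that the optimal pessimistic Stackelberg regret is $\Theta(T^{1-1/d})$. All results hold for both cost contexts and reward contexts. The upper bounds combine a reduction to apple tasting with a potential function that we analyze through the Bourgain--Milman inequality.
\end{abstract}

\section{Introduction}

In \emph{contextual pricing}, a seller learns a hidden linear valuation from the accept-or-reject decisions of buyers. Her regret can be kept to $O(d\log\log T+d\log d)$ over $T$ rounds in dimension $d$ \cite{LLS}. Feng, Ma, Peng and Wan \cite{FMPW} extended this problem to principal-agent games. There the learner offers a share of the reward, and the agent chooses among several actions. They discovered that the extra actions make the regret polynomial in $T$. The reason is \emph{degeneracy}: an action whose cost or reward is unknown can be dominated under almost every hypothesis, so an attempt to induce it rules out very little.

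They studied two measures of performance. The \emph{classic Stackelberg regret} compares the principal with one who knows the hidden vector. The \emph{pessimistic Stackelberg regret} compares her, in each round, with the most favorable vector that is still consistent with her observations. For the second measure they proved upper and lower bounds of the form $T^{1-\Theta(1/d)}$, with different exponents. For the first, their lower bound is below $\sqrt T$, while their upper bound tends to $T$ as $d$ grows. They left this gap open, including whether $O(\sqrt T)$ is attainable. This paper answers the following question.

\begin{quote}
\emph{What is the minimax regret of contextual search in principal-agent games, and how does it depend on the dimension and on the number of actions?}
\end{quote}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lccc}
\toprule
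Regret & Lower bound \cite{FMPW} & Upper bound \cite{FMPW} & This paper\\
\midrule
Classic, $d\ge3$ & $T^{\frac{d-1}{2d}}$ & $T^{1-\frac1{2d+1}}$ & $\Theta\big(\sqrt d\,T^{\frac{d-1}{2d-1}}\big)$\\
Classic, $d\ge 3$, $n\ge4$ actions & $T^{\frac{d-1}{2d}}$ & $T^{1-\frac1{2d+1}}$ & $\Theta_d\big(\min\{(nT)^{\frac{d-1}{2d}},T^{\frac{d-1}{2d-1}}\}\big)$\\
Classic, $d=2$ & $T^{1/4}$ & $T^{4/5}$ & $\Theta(T^{1/4})$\\
Pessimistic, $d\ge2$ & $T^{1-\frac1d}$ & $T^{1-\frac1{2d+1}}$ & $\Theta\big(T^{1-\frac1d}\big)$\\
\bottomrule
\end{tabular}
\caption{Regret bounds. The earlier bounds are shown for cost contexts, without factors depending on $d$. For reward contexts the earlier upper bound is $T^{1-1/(2d)}$, and it assumes that nontrivial costs are bounded away from zero. Our bounds hold in both settings without that assumption.}
\label{tab:results}
\end{table}

\subsection{Our Contributions and Techniques}

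Table~\ref{tab:results} summarizes our results. Throughout, $d\ge2$, $T\ge4$, $\log$ has base two, and the constants in $O,\Omega,\Theta$ are absolute unless a subscript says otherwise. Each theorem holds in both the cost-context and the reward-context setting.

\xhdr{Optimal classic regret.} Our main theorem is tight in $d$ and $T$ simultaneously.

\begin{theorem}\label{thm:main}
For $3\le d\le T/\log^2T$, the minimax classic Stackelberg regret of deterministic algorithms is $\Theta\big(\sqrt d\,T^{\frac{d-1}{2d-1}}\big)$. For $d=2$ it is $\Theta(T^{1/4})$.
\end{theorem}

For example, when $d=3$ the regret was known to lie between $T^{1/3}$ and $T^{6/7}$, and the answer is $T^{2/5}$. When $\log T\le d\le T/\log^2T$, the answer is $\sqrt{dT}$. The next theorem shows that the lower bound of \cite{FMPW} has the right exponent for a fixed number of actions, and that the regret grows with this number up to a threshold.

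\begin{theorem}\label{thm:actions}
Let $3\le d\le T/\log^2T$, and suppose that every agent has at most $n\ge4$ actions. Put $n_T=\min\{n,T^{1/(2d-1)}\}$. A deterministic algorithm has classic regret $O\big(\sqrt d\,(n_TT)^{\frac{d-1}{2d}}\big)$. Every randomized algorithm has expected classic regret $\Omega\big((n_TT)^{\frac{d-1}{2d}}\big)$ on some instance fixed in advance.
\end{theorem}

\xhdr{Optimal pessimistic regret.} The same algorithm, tuned differently, matches the pessimistic lower bound of \cite{FMPW}.

\begin{theorem}\label{thm:pess}
For all $d\ge2$, the minimax pessimistic Stackelberg regret is $\Theta(T^{1-1/d})$.
\end{theorem}

\xhdr{Where the exponents come from.} The following is only intuition. After a few informative rounds, the principal can predict the response to every contract, apart from small caps of the hypothesis set. Suppose that a hypothesis offers $\delta$ more utility than she predicts. Then some contract that costs her about $\delta$ excludes a cap of depth $\delta^2$ containing this hypothesis. Because costs and rewards are linear rather than affine, only $d-1$ dimensions matter, and about $\delta^{-d}$ such caps can be removed in succession. Running every such test costs $\delta^{1-d}$. Ignoring them costs $\delta T$ against the pessimistic benchmark. Balancing the two gives $T^{1-1/d}$.

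Against the classic benchmark, a skipped test matters only if it would have excluded the true vector. If $m$ tests are available per round, the principal can run about $\sqrt{mT}$ of them and skip about $\sqrt{mT}$ relevant ones, for a cost of $\delta\sqrt{mT}$. We show that $m=O(\min\{n,1/\delta\})$ tests suffice. The worst scale has $\delta^{-d}=\sqrt{mT}$, which gives the exponents above.

\xhdr{Scheduling tests without logarithmic losses.} Running exponential weights on a net of hypotheses would lose a factor $\sqrt{\log T}$. We instead add the weighted volume of the hypothesis set to its mean width. A deep cut that barely changes the mean width must remove a large centrally symmetric region, up to half of it. This bounds the number of relevant skipped tests in terms of the \emph{ratio} between the number of caps and the budget. That ratio is bounded by a function of $d$ at the worst scale.

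\subsection{Related Work}

\xhdr{Contextual search and contracts.} Doubly logarithmic regret for pricing goes back to Kleinberg and Leighton \cite{KL}, and was extended to contexts in \cite{LS,LLS}. We use the potential $\Vol(K+\eta\B)$ of Liu, Paes Leme and Schneider \cite{LLS}. Learning contracts without contexts is studied in \cite{DGSW,Zhu}, and recently in \cite{ASZ,PBC}.

The closest work is \cite{FMPW}, and we know of no later improvement of its bounds. We take from it the split into known and unknown actions and the padding of contracts. Our lower bound also builds on its adversary, which hides an unknown action behind a known one and removes layers of spherical caps. We add many simultaneous hiding places and a design that forces repeated tests.

\xhdr{Apple tasting.} In apple tasting \cite{HLL}, a learner sees the label only when it predicts ``yes''. Chase and Mehalel \cite{CM} gave a deterministic algorithm that raises the weights of experts whose advice was ignored, and predicts ``yes'' when the weight at stake passes a threshold. Our scheduler adapts their rule to convex sets. The mean-width term and the analysis of skipped tests are our additions.

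\xhdr{Caps and polarity.} In polytope approximation, Mahler volumes are used to relate caps and Macbeath regions of a convex body to those of its polar \cite{AAFM,AFM}. Lemma~\ref{lem:product} is a variant of that idea.

\section{Preliminaries}

\subsection{Contextual Search in Principal-Agent Games}

We use the model of \cite{FMPW}. Let $\B_k$ be the Euclidean unit ball of $\R^k$, and let $\hat\theta\in\B_d$ be the hidden vector. In round $t$, the adversary presents a finite action set $A_t$ with a context $\mu_a\in\B_d$ for each action. We omit the index $t$ when the round is clear.
\begin{itemize}
\item With \emph{cost contexts}, the rewards $r_a\in[0,1]$ are shown, and $c_a(\theta)=\ip{\mu_a,\theta}$.
\item With \emph{reward contexts}, the costs $c_a$ are shown, and $r_a(\theta)=\ip{\mu_a,\theta}$.
\end{itemize}
Under $\hat\theta$ all costs and rewards are nonnegative. There is always a trivial action with zero context, cost and reward. Write
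\[
u_\theta(a,x)=x\,r_a(\theta)-c_a(\theta),\qquad U_\theta(x)=\max_{a\in A_t}u_\theta(a,x).
\]
The principal offers a contract $x_t\in[0,1]$. The agent takes an action $a_t$ maximizing $u_{\hat\theta}(\cdot,x_t)$, with ties resolved in her favor. She observes $a_t$ and its reward, and earns $\Pi_t=(1-x_t)r_{a_t}(\hat\theta)$.

\xhdr{Benchmarks.} Let $\OPT_t(\theta)$ be the maximum of $(1-x)r_a(\theta)$ over pairs $(x,a)$ such that $a$ maximizes $u_\theta(\cdot,x)$. Let $\hat\Theta_t\subseteq\B_d$ be the set of vectors that would have produced the observations of the first $t-1$ rounds. The classic and pessimistic Stackelberg regrets are
\[
\Reg=\sum_{t=1}^T\big(\OPT_t(\hat\theta)-\Pi_t\big),\qquad
\PReg=\sum_{t=1}^T\Big(\sup_{\theta\in\hat\Theta_t}\OPT_t(\theta)-\Pi_t\Big).
\]
Our algorithms maintain the set $K_t\supseteq\hat\Theta_t$ of all $\theta\in\B_d$ under which each past action is \emph{a} best response and has the observed reward. These sets are compact, convex and nested, and they contain $\hat\theta$. The algorithms are deterministic, so their guarantees hold even if the adversary chooses $\hat\theta$ in hindsight.

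\subsection{Geometric Concepts for Regret Analysis}

For a nonempty compact convex set $X$, let $h_X(v)=\max_{z\in X}\ip{v,z}$ and $\wid_v(X)=h_X(v)+h_X(-v)$. The polar of $X$ is $X^\circ=\{y:h_X(y)\le1\}$. The distance to the empty set is $+\infty$. We use two published inequalities.

\begin{lemma}[Bourgain--Milman \cite{BM}; Rogers--Shephard \cite{RS}]\label{lem:classical}
There is an absolute constant $b\in(0,1]$ such that every origin-symmetric convex body $M\subset\R^k$ satisfies $\Vol(M)\Vol(M^\circ)\ge b^k\Vol(\B_k)^2$. Every convex body $Z\subset\R^k$ satisfies $\Vol(Z-Z)\le4^k\Vol(Z)$.
\end{lemma}

We also need an elementary fact.

\begin{lemma}\label{lem:slab}
If at least half the volume of a convex body $G\subset\R^d$ lies in $\{z:\ip{v,z}\in I\}$ for an interval $I$, then $\wid_v(G)\le2d|I|$.
\end{lemma}
\begin{proof}
We may assume $\|v\|=1$. Let $S$ be the largest area of a section of $G$ orthogonal to $v$. Joining this section to the two extreme points in direction $v$ gives $\Vol(G)\ge S\,\wid_v(G)/d$. The hypothesis gives $\Vol(G)\le2S|I|$.
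\end{proof}

\section{Upper Bounds for Cost and Reward Contexts}

\begin{theorem}\label{thm:upper}
In both settings, each of the following guarantees is achieved by a deterministic algorithm.
\begin{enumerate}
\item[(a)] $\Reg=O\big(\sqrt d\,T^{\frac{d-1}{2d-1}}+d\log(dT)\big)$.
\item[(b)] $\Reg=O\big(\sqrt d\,(nT)^{\frac{d-1}{2d}}+d\log(dT)\big)$, if every agent has at most $n$ actions.
\item[(c)] $\Reg=O(T^{1/4})$, if $d=2$.
\item[(d)] $\PReg=O(T^{1-1/d})$.
\end{enumerate}
\end{theorem}

A \emph{scale} is a number $\delta\in\{1,\frac12,\frac14,\dots\}$ with $\delta\ge1/(2T)$. Set $\zeta=2^{-10}T^{-2}$, so that $\zeta\le\delta^2/256$ for every scale. We call $K_t$ \emph{thin} if $\wid_e(K_t)\le\zeta$ for some unit vector $e$, and \emph{wide} otherwise. Once thin, it stays thin.

\xhdr{Algorithm.} The algorithm has three components. The \emph{baseline} (Section~\ref{sec:baseline}) assigns to a contract $x$ a predicted loss $g(x)$ and a set $C(x)\subseteq K_t$ of hypotheses that would survive a test of $x$. A \emph{scheduler} (Section~\ref{sec:scheduler}) decides which tests are worth running. The \emph{lists} $X_\delta$ (Section~\ref{sec:lists}) contain the candidate tests at scale $\delta$.

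We run one scheduler for each scale in use. When $K_t$ first becomes thin, we replace all schedulers by fresh ones. Round $t$ proceeds as follows.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1: Multi-Scale Testing}
\begin{enumerate}
\item If a splitting contract exists, offer it and go to step 4.
\item Compute the baseline. Give the list $\{C(x):x\in X_\delta\}$ to the scheduler of each scale $\delta$. Each scheduler either passes or requests one set.
\item If there is a request, let $\delta_t$ be the largest scale with a request, and test the corresponding contract. Otherwise let $\delta_t=0$, and test a contract with $g(x)=0$.
\item Observe the response and compute $K_{t+1}$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Known Actions and the Baseline}\label{sec:baseline}

Let $J=\lceil10d/\zeta^3\rceil$ and $\eta=J^{-2}$. We first define a nonempty set $\bar A\subseteq A_t$ of \emph{known} actions. Each has a reward $r_a\in[0,1]$ that is constant on $K_t$, and an estimated cost $\bar c_a$ with
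\begin{equation}\label{eq:estimate}
|c_a(\theta)-\bar c_a|\le\zeta^2\qquad\text{for all }\theta\in K_t.
\end{equation}

\xhdr{Reward contexts.} An action is known if its reward is constant on $K_t$, and we take $\bar c_a=c_a$. No contract is splitting.

\xhdr{Cost contexts.} Let $\Psi(X)=\Vol(X+\eta\B_d)$, and let $K^{x,a}$ be the set of $\theta\in K_t$ under which $a$ is a best response to $x$. Call $a$ \emph{heavy at $x$} if $\Psi(K^{x,a})>\frac34\Psi(K_t)$. A contract in $\{0,1/J,\dots,1\}$ is \emph{splitting} if no action is heavy at it.

Suppose that no contract is splitting. Fix an action $b_0$ that is heavy at $0$, and subtract $\mu_{b_0}$ from every context of this round. This changes neither the best responses nor $\OPT_t$. From now on $\mu_a$, $c_a$, $u_\theta$ and $U_\theta$ refer to the shifted contexts, which have norm at most $2$. An action is known if $\wid_{\mu_a}(K_t)\le\zeta^3$; in particular $b_0$ is known.

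If $K_t$ is thin, let $\bar c_a=c_a(\bar\theta)$ for a fixed $\bar\theta\in K_t$. If $K_t$ is wide, known actions have $\|\mu_a\|\le\zeta^2$, and we let $\bar c_a=0$. Both choices satisfy \eqref{eq:estimate}.

\begin{definition}[Baseline]
Let $\bar U(x)=\max_{a\in\bar A}(xr_a-\bar c_a)$, and let $\bar r(x)$ be its right derivative. For $x\in[0,1]$, put
\begin{gather*}
V=\max_{y\in[0,1]}(1-y)\bar r(y),\qquad g(x)=V-(1-x)\bar r(x),\\
C(x)=\{\theta\in K_t:U_\theta(x)\le\bar U(x)+5\zeta\}.
\end{gather*}
To \emph{test} $x$ is to offer $x^+=\min\{1,\lceil J(x+\zeta)\rceil/J\}$. A \emph{progress round} is a round in which a splitting contract is offered or the agent's action is not known.
\end{definition}

The function $(1-x)\bar r(x)$ is upper semicontinuous. So $V$ is attained, and the sublevel sets of $g$ are closed. The function $U_\theta(x)$ is $1$-Lipschitz in $x$, and it is convex and $2$-Lipschitz in $\theta$. So $C(x)$ is compact and convex, though possibly empty.

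\begin{lemma}\label{lem:baseline}
There are $O(d\log(dT))$ progress rounds. In every round without a splitting contract:
\begin{enumerate}
\item[(i)] $U_\theta(x)\ge\bar U(x)-\zeta$ for all $\theta\in K_t$ and $x\in[0,1]$.
\item[(ii)] If $x$ is tested and the agent's action is known, then $\Pi_t\ge V-g(x)-4\zeta$ and $K_{t+1}\subseteq C(x)$.
\item[(iii)] If $K_t$ is wide, then $\bar U(x)=g(x)=Vx$. With reward contexts, $V=0$ in this case.
\end{enumerate}
\end{lemma}

\begin{proof}
With reward contexts, each progress round lowers the dimension of $K_t$, so there are at most $d$ of them.

With cost contexts, suppose that no contract is splitting. We claim that every action $a$ that is heavy at some $j/J$ with $1\le j\le J$ is known. Choose $b_i$ heavy at $i/J$ for $0<i<j$, and let $b_j=a$. Put $v_i=\mu_{b_i}-\mu_{b_{i-1}}$ and $s_i=r_{b_i}-r_{b_{i-1}}$. Then
\[
\ip{v_i,\theta}\ge\tfrac{i-1}{J}s_i\ \text{ on }K^{(i-1)/J,\,b_{i-1}},\qquad
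\ip{v_i,\theta}\le\tfrac iJs_i\ \text{ on }K^{i/J,\,b_i}.
\]
The $\eta$-neighborhoods of these two sets share more than half the volume of $K_t+\eta\B_d$. On their intersection, $\ip{v_i,\cdot}$ lies in an interval of length $s_i/J+4\eta$. We apply Lemma~\ref{lem:slab} and sum over $i$. The $s_i$ telescope, so
\[
\wid_{\mu_a}(K_t)\le\sum_{i=1}^j2d\Big(\frac{s_i}J+4\eta\Big)\le\frac{10d}J\le\zeta^3 .
\]
This proves the claim. Every $x^+$ is a positive multiple of $1/J$, so in a progress round the response is not heavy. Thus $\Psi(K_{t+1})\le\frac34\Psi(K_t)$. Since $\eta^d\le\Psi(K_t)/\Vol(\B_d)\le2^d$, there are $O(d\log(dT))$ such rounds.

Part (i) follows from \eqref{eq:estimate}. For (ii), let $a$ be the response, and note that $x\le x^+\le x+2\zeta$. If $x>1-\zeta$, then $V-g(x)\le\zeta$ and $\Pi_t\ge0$, so the utility bound holds. Otherwise $x^+-x\ge\zeta$. Let $b\in\bar A$ attain $\bar U(x)$ with $r_b=\bar r(x)$. Adding
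\[
xr_b-\bar c_b\ge xr_a-\bar c_a\quad\text{and}\quad x^+r_a-\bar c_a\ge x^+r_b-\bar c_b-2\zeta^2
\]
gives $r_a\ge r_b-2\zeta$. Hence $\Pi_t\ge(1-x)r_b-4\zeta$, as required. Every $\theta\in K_{t+1}$ satisfies $U_\theta(x^+)=u_\theta(a,x^+)\le\bar U(x^+)+\zeta^2$. Both $U_\theta$ and $\bar U$ are $1$-Lipschitz in the contract, so $\theta\in C(x)$.

For (iii), with cost contexts all $\bar c_a$ vanish. With reward contexts all known actions have context zero and nonnegative cost, and the trivial action is known, so $\bar U=0$.
\end{proof}

\subsection{The Scheduler and Its Potential Function}\label{sec:scheduler}

In $\R^k$, let $\nu$ be Lebesgue measure normalized so that $\nu(2\B_k)=1$. For a compact convex set $X\subseteq\B_k$, define
\[
\Phi(X)=1+\int_{2\B_k}h_X\,d\nu\quad\text{if }X\ne\emptyset,\qquad\Phi(\emptyset)=0.
\]
The integral is a multiple of the mean width and lies in $[0,2]$. So $\Phi$ is monotone under inclusion and is at most $3$. Given a margin $\eps\in(0,1]$, write $X^+=X+\frac\eps2\B_k$. For $p\in X$, let
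\[
M(X,p)=X^+\cap(2p-X^+)
\]
be the Macbeath region of $X^+$ at $p$. Let $\kappa_0=32/b$, with $b$ as in Lemma~\ref{lem:classical}.

\begin{lemma}\label{lem:product}
Let $Y\subseteq X\subseteq\B_k$ be compact and convex, and let $p\in X$ satisfy $\dist(p,Y)\ge\eps$. Then
\[
\nu(M(X,p))\cdot\big(\Phi(X)-\Phi(Y)\big)\ge2(\eps/\kappa_0)^{k+1}.
\]
\end{lemma}

\begin{proof}
Write $M=M(X,p)-p$, which contains $\frac\eps2\B_k$. If $Y=\emptyset$, the product is at least $(\eps/4)^k$, which suffices.

Otherwise there is a unit vector $u$ with $h_{Y-p}(u)\le-\eps$. Let $Z=(X^+-p)^\circ\subseteq\frac2\eps\B_k$. For $y\in Z$, the vector $v=u+\frac\eps2y$ lies in $2\B_k$. It satisfies $h_{Y-p}(v)\le-\eps/2$ and $h_{X-p}(v)\ge0$. Since $h_X-h_Y$ is nonnegative everywhere,
\[
\Phi(X)-\Phi(Y)\ge(\eps/2)^{k+1}\nu(Z).
\]
Also $M^\circ=\mathrm{conv}(Z\cup-Z)\subseteq Z-Z$. Lemma~\ref{lem:classical} now gives $\nu(M)\nu(Z)\ge4^{-k}\nu(M)\nu(M^\circ)\ge(b/16)^k$, and the lemma follows.
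\end{proof}

To save a dimension, we apply the potential to images of the hypothesis set.

\begin{definition}[Chart]
A \emph{chart} is a continuous map $\varphi:D\to R\B_k$ on a compact convex set $D\subset\R^d$ that sends convex sets to convex sets, together with a margin $\eps\in(0,R]$. We write $\varphi(C)$ for $\varphi(C\cap D)$. The chart \emph{separates} $\theta$ from $C$ if $\theta\in D$ and $\dist(\varphi(\theta),\varphi(C))\ge\eps$. Its \emph{complexity} is $N_\varphi=(\kappa_0R/\eps)^{(k+1)/2}$.
\end{definition}

\xhdr{The scheduler.} Its parameters are a finite family of charts, a number $N\ge\sum_\varphi N_\varphi$, a list size $m$, and a budget $P\in(0,N]$. Rescale each chart and its margin so that $R=1$. Let $Q=mT$ and $\beta=P/Q$. Each chart has a weight function $w_\varphi$ on $\R^k$, initially equal to $1$. For a compact convex set $C$, define
\[
W(C)=\sum_\varphi\frac{N_\varphi}N\Big(\Phi(\varphi(C))+\int_{\varphi(C)^+}w_\varphi\,d\nu\Big),
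\]
where each term uses the dimension and margin of its chart.

In a round in which it is consulted, the scheduler receives at most $m$ compact convex subsets of $K_t$. If some listed set $C$ has $W(K_t)-W(C)\ge1/P$, it \emph{requests} one such set. Otherwise it \emph{passes}, and multiplies each $w_\varphi$ by $1+\beta$ on the union of the sets $\varphi(K_t)^+\setminus\varphi(C)^+$ over all listed $C$.

A request for $C$ is \emph{fulfilled} if $K_{t+1}\subseteq C$. A round is a \emph{miss for $(\theta,\varphi)$} if $\theta\in K_t$, the scheduler passes, and $\varphi$ separates $\theta$ from a listed set.

\begin{lemma}\label{lem:scheduler}
At most $5P$ requests are fulfilled. If $P=N$, there are no misses. If $N^2>Q$ and $P=\sqrt{Q\ln(eN^2/Q)}$, there are at most $8P$ misses for each pair $(\theta,\varphi)$.
\end{lemma}

\begin{proof}
Initially $W(K_t)\le4$. A pass raises $W(K_t)$ by at most $\beta m/P=1/T$. Shrinking $K_t$ never raises it, and a fulfilled request lowers it by at least $1/P$. Since $W\ge0$, the first claim follows.

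Fix $(\theta,\varphi)$, and suppose that it has misses in rounds $t_1<\dots<t_L$, with $L\ge1$. Let $C_j$ be a set separated from $\theta$ in round $t_j$. Put
\[
p=\varphi(\theta),\qquad M=M(\varphi(K_{t_L}),p),\qquad\tau=\frac N{N_\varphi P}.
\]
All terms of $W(K_{t_j})-W(C_j)$ are nonnegative, and the scheduler passed. So both the drop in $\Phi$ and the drop in weighted volume for the chart $\varphi$ are less than $\tau$. Lemma~\ref{lem:product}, applied in round $t_L$, gives $\nu(M)\tau>2/N_\varphi^2$. Equivalently,
\begin{equation}\label{eq:ratio}
\frac{\tau}{\nu(M)}<\frac{N^2}{2P^2}.
\end{equation}

Let $E_j=M\setminus\varphi(C_j)^+$. The set $\varphi(C_j)^+$ is convex and does not contain $p$, so it cannot contain both $z$ and $2p-z$. As $M$ is symmetric about $p$, we get $\nu(E_j)\ge\nu(M)/2$.

Let $n_j(z)$ count the indices $i\le j$ with $z\in E_i$. The sets $K_t$ are nested, so $M\subseteq\varphi(K_{t_j})^+$ for every $j$. Hence in round $t_j$ the weight on $M$ is at least $(1+\beta)^{n_{j-1}}$, and
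\begin{equation}\label{eq:weight}
\int_{E_j}(1+\beta)^{n_{j-1}}\,d\nu<\tau .
\end{equation}
In particular $\nu(M)<2\tau$. Together with \eqref{eq:ratio} this forces $P<N$, which proves the second claim.

For the third claim, we may assume $P\le Q$, since otherwise $L\le T<P$. Thus $\beta\le1$. The average of $n_L$ over $M$ is at least $L/2$. By Jensen's inequality, telescoping, \eqref{eq:weight} and \eqref{eq:ratio},
\[
(1+\beta)^{L/2}-1\le\frac1{\nu(M)}\int_M\big((1+\beta)^{n_L}-1\big)\,d\nu\le\frac{\beta L\tau}{\nu(M)}\le\frac{\beta LN^2}{2P^2}.
\]
Put $y=\beta L/4$. The left side is at least $e^y-1\ge ye^{y/2}$, so $y\le2\ln(2N^2/P^2)$. Since $P^2\ge Q$, we conclude that $L\le8(Q/P)\ln(2N^2/Q)\le8P$.
\end{proof}

We define the \emph{balanced budget} to be $P=N$ if $N^2\le Q$, and $P=\sqrt{Q\ln(eN^2/Q)}$ otherwise. In both cases $P\le N$ and
\begin{equation}\label{eq:budget}
P\le2\sqrt{Q\ln(1+N^2/Q)}.
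\end{equation}

\subsection{Short Lists of Tests}\label{sec:lists}

We now specify the charts and the list $X_\delta$ for each scale $\delta$. Every list is a subset of the nonempty compact set
\[
S_\delta=\{x\in[0,1]:g(x)\le4\delta\}.
\]

\xhdr{Thin hypothesis sets.} When $K_t$ first becomes thin, fix a unit vector $e$ with $\wid_e(K_t)\le\zeta$. We use a single chart: the orthogonal projection of $\B_d$ onto $e^\perp$, with $k=d-1$, $R=1$ and $\eps=\delta^2/16$. There are three rules for the list, with list sizes $m_\delta$.
\begin{enumerate}
\item[(a)] From each interval $[j\delta/2,(j+1)\delta/2]\subseteq[0,1]$ that meets $S_\delta$, take the smallest point of $S_\delta$. Here $m_\delta=2/\delta$.
\item[(b)] Cover $[0,1]$ by at most $n$ closed intervals on which $\bar U$ is affine. From each that meets $S_\delta$, take the smallest and the largest point of $S_\delta$. Here $m_\delta=2n$.
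\item[(c)] For $d=2$, start from list (a). The sets $\varphi(C(x))$ are intervals. If one is empty, keep that contract. Otherwise keep one with the largest left endpoint and one with the smallest right endpoint. Here $m_\delta=2$.
\end{enumerate}

\xhdr{Wide hypothesis sets.} Under all three rules, the list is the single contract $\max S_\delta$. We use the following charts.
\begin{enumerate}
\item The identity on $\B_d$, with $R=1$ and $\eps=\delta/8$.
\item The identity on $\delta^2\B_d$, with $R=\delta^2$ and $\eps=\delta^2/16$.
\item For each power of two $\lambda\in[\delta^2/\sqrt d,1]$, each $i\in[d]$ and each sign, the \emph{radial chart}
\[
D=\{\theta\in\B_d:\lambda/2\le\pm\theta_i=\|\theta\|_\infty\le\lambda\},\qquad
\varphi(\theta)=\frac{\lambda}{2|\theta_i|}\,\theta_{-i},
\]
where $\theta_{-i}$ omits coordinate $i$. It has $k=d-1$, $R=\min\{1,\lambda\sqrt d\}$ and $\eps=\delta^2/16$. It is a perspective map, so it preserves convexity.
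\end{enumerate}
The domains of types 2 and 3 cover $\B_d$. To each $\theta$ we \emph{assign} the first chart and one fixed chart of type 2 or 3 whose domain contains $\theta$. For thin sets we assign the projection.

Since $d/2\ge1$, we have $\sum_\lambda\min\{1,\lambda\sqrt d\}^{d/2}\le2\sqrt d$. So in both the thin and the wide case, the total complexity is at most
\[
(8\kappa_0/\delta)^{\frac{d+1}2}+(16\kappa_0)^{\frac{d+1}2}+4d^{3/2}(16\kappa_0/\delta^2)^{d/2}\le N_\delta:=(\kappa_1/\delta)^d
\]
for an absolute constant $\kappa_1\ge2$. The scheduler of scale $\delta$ uses $N=N_\delta$ and $m=m_\delta$.

The next lemma says that every profitable hypothesis is exposed by a listed test.

\begin{lemma}\label{lem:witness}
Consider a round without a splitting contract. Let $\theta\in K_t$ satisfy $\Delta:=\OPT_t(\theta)-V\ge1/T$. Then there are a scale $\delta\ge\Delta/2$ and a contract $x\in X_\delta$ such that a chart assigned to $\theta$ at scale $\delta$ separates $\theta$ from $C(x)$.
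\end{lemma}

\begin{proof}
Let $(x^*,a)$ attain $\OPT_t(\theta)$, and put $r=r_a(\theta)$. Then $(1-x^*)r=V+\Delta$ and $0<r\le1$. Define the concave function
\[
f(x)=(x-x^*)r-\bar U(x)+\bar U(x^*).
\]
By Lemma~\ref{lem:baseline}(i), $U_\theta(x)\ge U_\theta(x^*)+(x-x^*)r\ge\bar U(x)+f(x)-\zeta$. Since $U_\theta(x)$ is $2$-Lipschitz in $\theta$,
\begin{equation}\label{eq:distance}
\dist(\theta,C(x))\ge f(x)/2-3\zeta .
\end{equation}

\xhdr{Case I: $K_t$ is thin.} For $x\in[x^*,1)$, the right derivative of $f$ satisfies
\begin{equation}\label{eq:derivative}
(1-x)f'(x)=\Delta+g(x)-(x-x^*)r\ge\Delta+g(x)-(x-x^*).
\end{equation}
Let $y$ be the smallest point of $[x^*+\Delta,1]$ with $g(y)\le2(y-x^*)$. It exists because $g$ is lower semicontinuous, $\Delta\le1-x^*$, and $g(1)=V\le1-x^*$. Put $\ell=y-x^*$. By \eqref{eq:derivative}, $f'(x^*+s)\ge\Delta-s$ for $0\le s<\Delta$, and $f'(x^*+s)\ge s$ for $\Delta\le s<\ell$. Integrating gives $f(y)\ge\ell^2/2$.

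Choose the scale $\delta$ with $\delta\le\ell<2\delta$. Then $\delta\ge\Delta/2$ and $y\in S_\delta$. List (a) contains a point $x\in[y-\delta/2,y]$. As $f$ is concave and $f(x^*)=0$, this point has $f(x)\ge f(y)/2\ge\delta^2/4$. List (b) contains two points that enclose $y$ and between which $f$ is affine. One of them has $f(x)\ge f(y)\ge\delta^2/4$.

Projection shortens distances within $K_t$ by at most $\zeta$. So \eqref{eq:distance} gives
\[
\dist(\varphi(\theta),\varphi(C(x)))\ge\delta^2/8-4\zeta\ge\delta^2/16 .
\]
This handles rules (a) and (b). For rule (c), a point at distance at least $\eps$ from one of the original intervals is also at distance at least $\eps$ from one of the retained intervals.

\xhdr{Case II: $K_t$ is wide.} Now $\bar U(x)=g(x)=Vx$. Put $s=r-V$, so that $f(x)=(x-x^*)s$ and
\[
G:=f(1)=\Delta+x^*V\in[\Delta,1].
\]
Choose the scale $\delta$ with $G\le\delta<2G$, and let $x=\max S_\delta$. If $x=1$, then \eqref{eq:distance} gives $\dist(\theta,C(x))\ge\delta/4-3\zeta\ge\delta/8$. So the first chart separates.

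Otherwise $V>0$, so we are in the cost-context setting, and $x=4\delta/V$. From $x^*V\le\delta$ we get $x^*\le x/4$. From $x\ge4\delta$ and $s\ge G$ we get $xs\ge2\delta^2$. Lemma~\ref{lem:baseline}(i) at $x^*$ and the definition of $C(x)$ give
\begin{equation}\label{eq:radial}
\ip{\mu_a,\theta}\le xs/4+\zeta,\qquad\ip{\mu_a,\theta'}\ge xs-5\zeta\quad\text{for all }\theta'\in C(x).
\end{equation}
Consider the chart of type 2 or 3 assigned to $\theta$, and any $\theta'\in C(x)$ in its domain. The distance between the two images equals $\|\alpha\theta-\alpha'\theta'\|$ for some $\alpha,\alpha'\in[1/2,1]$. Indeed, for type 2 both factors are $1$, and for type 3 the omitted coordinates of the rescaled vectors agree. Both right-hand sides in \eqref{eq:radial} are positive, so
\[
\ip{\mu_a,\alpha'\theta'-\alpha\theta}\ge\frac{xs-5\zeta}2-\frac{xs}4-\zeta\ge\frac{\delta^2}2-4\zeta .
\]
Since $\|\mu_a\|\le2$, the distance is at least $\delta^2/16$.
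\end{proof}

\subsection{Regret Analysis of Algorithm 1}

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Each progress round contributes at most $1$ to either regret. In every other round, Lemma~\ref{lem:baseline} gives
\begin{equation}\label{eq:payoff}
\Pi_t\ge V-4\delta_t-4\zeta,
\end{equation}
and if $\delta_t>0$, the request at scale $\delta_t$ is fulfilled. Let $P_\delta$ be the budget at scale $\delta$. Each scale has at most two schedulers over the whole run, so Lemma~\ref{lem:scheduler} gives
\begin{equation}\label{eq:requests}
\sum_{t\text{ not a progress round}}\delta_t\le10\sum_\delta\delta P_\delta .
\end{equation}

\xhdr{Classic regret.} Use all scales, balanced budgets, and list rule (a), (b) or (c) for the corresponding part of the theorem. Consider a round that is not a progress round, and let $\Delta=\OPT_t(\hat\theta)-V$. If $\Delta\ge1/T$, Lemma~\ref{lem:witness} provides a scale $\delta\ge\Delta/2$. Either $\delta\le\delta_t$, or the scheduler of scale $\delta$ passed. In the latter case the round is a miss for $\hat\theta$ and one of its assigned charts.

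By \eqref{eq:payoff}, the regret of the round is therefore at most $1/T+4\zeta+6\delta_t$, plus $2\delta$ in the event of such a miss. At most three charts are assigned to $\hat\theta$ per scale over the run, so there are at most $24P_\delta$ such misses at scale $\delta$. With \eqref{eq:requests}, we obtain
\[
\Reg=O\Big(d\log(dT)+\sum_\delta\delta P_\delta\Big).
\]

To bound the sum, we use \eqref{eq:budget} and the inequality $\ln(1+y^p)\le\frac p3\ln(1+y^3)$ for $p\ge3$. In part (a), $Q=2T/\delta$. Put $\delta_0=\kappa_1^2T^{-1/(2d-1)}$ and $y=\delta_0/\delta$. Then $N_\delta^2/Q\le y^{2d-1}$, so
\[
\delta P_\delta=O\big(\sqrt{d\delta_0T}\big)\cdot y^{-1/2}\sqrt{\ln(1+y^3)}.
\]
In part (b), $Q=2nT$. Put $\delta_0=\kappa_1(nT)^{-1/(2d)}$ and $y=\delta_0/\delta$. Then $N_\delta^2/Q\le y^{2d}$, so
\[
\delta P_\delta=O\big(\delta_0\sqrt{dnT}\big)\cdot y^{-1}\sqrt{\ln(1+y^3)}.
\]
In both cases $y$ runs over a geometric progression of ratio $2$. The factor depending on $y$ decays polynomially as $y\to0$ and as $y\to\infty$, so its sum is at most an absolute constant. This proves (a) and (b). For (c), we have $Q=2T$, and the second calculation with $d=2$ and $1$ in place of $n$ gives $O(T^{1/4})$.

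\xhdr{Pessimistic regret.} Let $\delta_0=\kappa_1T^{-1/d}$. If $\delta_0\ge1$, the bound is trivial. So assume $\delta_0<1$, which implies $d\le\log T$. Use only the scales $\delta\ge\delta_0$, list rule (a), and budgets $P_\delta=N_\delta$.

There are now no misses for any hypothesis. So in a round that is not a progress round, the scale provided by Lemma~\ref{lem:witness} is either less than $\delta_0$ or at most $\delta_t$. Hence every $\theta\in K_t$ has $\OPT_t(\theta)-V\le1/T+2\delta_0+2\delta_t$. By \eqref{eq:payoff} and \eqref{eq:requests},
\[
\PReg=O\Big(\log^2T+\delta_0T+\sum_{\delta\ge\delta_0}\delta\,(\kappa_1/\delta)^d\Big)=O(T^{1-1/d}).\qedhere
\]
\end{proof}

\section{Lower Bounds for Cost and Reward Contexts}

\begin{theorem}\label{thm:lower}
Let $m,h$ be positive integers with $h\le d$, $m^{2d-1}\le T$ and $4hm\le T$. If $d=2$, let $m=h=1$. In both settings, every deterministic algorithm has
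\[
\Reg=\Omega\big(\sqrt h\,(mT)^{\frac{d-1}{2d}}\big)
\]
on some instance. If $h=1$, the instances have at most $2m+2$ actions per round, and the bound also holds in expectation for randomized algorithms.
\end{theorem}

The adversary uses a fixed game with $m$ slightly unprofitable actions. Behind each of them it hides \emph{twins}, which are profitable under a few hidden vectors. Let $q\ge m$ be an integer chosen later, and put
\[
\delta=\frac1{64q},\qquad\gamma=\frac\delta{512}.
\]

\subsection{Instance with Known Actions}

Let $y_j=\frac12+j\delta$ for $0\le j\le m$, so that $y_j\le\frac34$. Besides the trivial action, there are actions $b_0,\dots,b_m$ with
\[
r_0=\tfrac14,\quad c_0=\tfrac18,\qquad r_j=\frac{1/8-\gamma}{1-y_j},\quad c_j=c_{j-1}+y_j(r_j-r_{j-1})\quad(j\ge1).
\]
We have $r_1-r_0=\frac{\delta/4-\gamma}{1-y_1}$, and $r_j-r_{j-1}=\frac{(1/8-\gamma)\delta}{(1-y_j)(1-y_{j-1})}$ for $j\ge2$. Therefore
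\begin{equation}\label{eq:steps}
\delta/4\le r_j-r_{j-1}\le2\delta,\qquad r_j\in[\tfrac14,\tfrac12],\qquad c_j\in[\tfrac18,\tfrac5{16}].
\end{equation}
In this \emph{base game}, the agent switches to $b_j$ at the contract $y_j$. The principal's optimum is $\frac18$, attained at $y_0$. Each $y_j$ with $j\ge1$ gives her $\frac18-\gamma$.

Define the \emph{windows} $I_j=(y_j-\frac\delta2,y_{j+1}+\frac\delta2)$ for $1\le j<m$, and $I_m=(y_m-\frac\delta2,1]$. Each contract lies in at most two windows. A contract in a window earns at most $\frac18-\gamma$ in the base game. This is clear if it is at least $y_1$, and otherwise it earns at most $(\frac12-\frac\delta2)r_0=\frac18-\frac\delta8$.

\subsection{The Adversary and Its Validity}

The hidden vector has the form $(\frac34,z)$ with $z\in\frac12\B_{d-1}$. For a point $p\in\R^{d-1}$ with $\frac14\le\|p\|\le\frac12$, let
\[
\psi_p(z)=\tfrac1{16}\big(\delta^2+\ip{p/\|p\|,z}-\|p\|\big).
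\]
The \emph{$p$-twin} of $b_j$ is the following action. With cost contexts, it has reward $r_j$ and cost $c_j-\psi_p(z)$. With reward contexts, it has cost $c_j$ and reward $r_j+\psi_p(z)$.

Since $|\psi_p(z)|\le\frac1{16}$, all nontrivial costs and rewards lie in $[\frac1{16},1]$. Each quantity that needs a context has the form $\alpha+\ip{w,z}$ with $|\alpha|\le\frac12$ and $\|w\|\le\frac1{16}$. It is represented by the context $(4\alpha/3,w)\in\B_d$. So the instance is valid.

\begin{lemma}\label{lem:twin}
Consider a game that contains the base game and the $p$-twin of $b_j$, where $1\le j\le m$. If $\psi_p(z)<0$, this twin is never a best response. If $z=p$, it is not a best response to any contract outside $I_j$. If $z=p$ and all other twins have negative $\psi$, the principal's optimum is at least $\frac18+\gamma$.
\end{lemma}

\begin{proof}
The twin's utility exceeds that of $b_j$ by $\psi_p(z)$ or by $x\psi_p(z)$, according to the setting. This gives the first claim for $x>0$. At $x=0$ the trivial action is strictly better than the twin.

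At $z=p$, the twin's advantage over $b_j$ is at most $\delta^2/16$. Outside $I_j$, one of $b_{j-1},b_{j+1}$ beats $b_j$ by at least $\delta^2/8$, by \eqref{eq:steps}. This gives the second claim.

For the third claim, offer $x=y_j-\delta/64>\frac12$. The best base action is $b_{j-1}$, and it beats $b_j$ by at most $\delta^2/32$. The twin beats $b_j$ by more than $\delta^2/32$. So the twin is chosen, and the principal earns at least $(1-y_j+\delta/64)r_j\ge\frac18-\gamma+\frac\delta{256}=\frac18+\gamma$.
\end{proof}

\xhdr{Layers.} There is a set of at least $(16q)^{d-2}$ unit vectors in $\R^{d-1}$ with pairwise distances at least $4\delta$. For $d=2$, take one vector. For $d\ge3$, a maximal $4\delta$-separated subset of $\B_{d-2}$ has at least $(4\delta)^{-(d-2)}$ points by volume, and we lift it to a hemisphere.

For $0\le l<q^2$, \emph{layer} $l$ consists of these vectors scaled to length $\frac12-2l\delta^2\ge\frac14$. If $p$ is in layer $l$, then
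\begin{equation}\label{eq:layers}
\psi_p(z)<0\quad\text{for }z=0\text{ and for every point }z\ne p\text{ of a layer }l'\ge l.
\end{equation}
Indeed, $\|p\|-\ip{p/\|p\|,z}\ge2\delta^2$ in each case. Within a layer this follows from $\|p\|(4\delta)^2/2\ge2\delta^2$.

\xhdr{Adversary.} Take $q=\lceil(mT)^{1/(2d)}\rceil$. Then $m\le q$, and so $m\le q^{d-2}$ (recall that $m=1$ if $d=2$). Also $\binom{2h-1}h\le4^{h-1}\le16^{d-2}$.

Hence each layer contains $q^{d-2}$ disjoint \emph{groups} of $\binom{2h-1}h$ points. Label the points of each group by the $h$-element subsets of $[2h-1]$. Collect the groups of each layer into disjoint bundles of $m$ groups. This gives at least $q^d/(2m)$ bundles in all, which we order by increasing layer.

The adversary plays $F$ \emph{phases}, each consisting of $2h-1$ \emph{blocks} of $L$ rounds, where
\[
F=\Big\lfloor\tfrac12\sqrt{T/(hm)}\Big\rfloor\ge1,\qquad L=\Big\lfloor\sqrt{mT/h}\Big\rfloor\ge1 .
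\]
We have $F\le q^d/(2m)$ and $(2h-1)FL\le T$. Each phase uses the next bundle. In block $i$ of a phase, the action set consists of the base game and the following twins: for each $j\in[m]$, the $p$-twin of $b_j$ for every point $p$ of the $j$-th group whose label contains $i$. Any remaining rounds use the base game alone.

This sequence of contexts does not depend on the algorithm. When $h=1$, there are at most $2m+2$ actions per round.

\subsection{Lower Bound Analysis}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Run the algorithm with $z=0$. By \eqref{eq:layers} and Lemma~\ref{lem:twin}, every round behaves as the base game. We say that a block \emph{visits} $I_j$ if a contract in $I_j$ is offered during that block.

First suppose that in every phase, every window is visited by at least $h$ blocks. A contract lies in at most two windows, so at least $Fmh/2$ rounds have regret at least $\gamma$. Thus $\Reg\ge\gamma Fmh/2\ge\gamma\sqrt{hmT}/8$.

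Otherwise, in some phase there are a window $I_j$ and $h$ blocks that do not visit it. Let $p$ be the point of the $j$-th group labeled by these blocks, and run the algorithm with $z=p$. By \eqref{eq:layers}, no twin of any other point is chosen through the end of this phase. The $p$-twin appears only in the $h$ chosen blocks, and it can be taken only at a contract in $I_j$.

By induction on the round, the two runs therefore have the same contracts, actions and observed rewards through the end of the phase. In each of the $hL$ chosen rounds, the principal earns at most $\frac18$, while the optimum is at least $\frac18+\gamma$. The regret of every round is nonnegative, so $\Reg\ge\gamma hL\ge\gamma\sqrt{hmT}/2$. Since $\gamma=\Omega((mT)^{-1/(2d)})$, both cases give the claimed bound.

Now let $h=1$ and let the algorithm be randomized. For each phase and window, consider the probability under $z=0$ that the phase visits the window. If all these probabilities are at least $\frac12$, the expected regret under $z=0$ is at least $\gamma Fm/4$. Otherwise, let $p$ be the point belonging to a phase and window for which the probability is below $\frac12$. Couple the runs under $z=0$ and $z=p$ by using the same random bits. The argument above gives expected regret at least $\gamma L/2$ under $z=p$.
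\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:actions}]
We first check that the term $d\log(dT)$ in Theorem~\ref{thm:upper} can be absorbed. If $d\le\log T$, it is $O(T^{1/4})$. If $\log T<d\le T/\log^2T$, it is $O(\sqrt{dT})$, while $T^{(d-1)/(2d)}\ge\sqrt T/2$. Note also that $(n_TT)^{\frac{d-1}{2d}}=\min\{(nT)^{\frac{d-1}{2d}},T^{\frac{d-1}{2d-1}}\}$. So parts (a)--(c) give all the upper bounds.

For the lower bound in Theorem~\ref{thm:main} with $d\ge3$, apply Theorem~\ref{thm:lower} with $h=d$ and $m=\lfloor T^{1/(2d-1)}\rfloor$. If $m=1$, then $T\ge d\log^2T\ge4hm$. If $m\ge2$, then $T\ge4^{d-1}m\ge4hm$. For $d=2$, take $m=h=1$. For Theorem~\ref{thm:actions}, take $h=1$ and $m=\min\{\lfloor n/2\rfloor-1,\lfloor T^{1/(2d-1)}\rfloor\}\ge n_T/5$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:pess}]
The upper bound is Theorem~\ref{thm:upper}(d). The lower bound is due to \cite{FMPW}; we derive it from the construction above to confirm that the constant is absolute. Take $m=1$ and $q=\lceil T^{1/d}\rceil$. The layers contain at least $q^d\ge T$ points. List $T$ of them as $p_1,\dots,p_T$, by increasing layer. In round $t$, present the base game and the $p_t$-twin of $b_1$, and let $z=0$.

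By \eqref{eq:layers} and Lemma~\ref{lem:twin}, the vector $(\frac34,p_t)$ lies in $\hat\Theta_t$ and has optimum at least $\frac18+\gamma$. The principal earns at most $\frac18$. Hence $\PReg\ge\gamma T=\Omega(T^{1-1/d})$.
\end{proof}

\section{Conclusion and Future Directions}

Degeneracy makes the classic Stackelberg regret polynomial, but the regret stays at most of order $\sqrt{dT}$ throughout the range of Theorem~\ref{thm:main}. The much larger rate $T^{1-1/d}$ is specific to the pessimistic benchmark. Three questions remain.

\xhdr{Efficient algorithms.} Algorithm 1 evaluates volumes and weighted integrals exactly, and we do not claim that it runs in polynomial time. The algorithms of \cite{FMPW} are based on convex programs. Can the optimal rates be attained efficiently?

\xhdr{Randomization in high dimension.} The factor $\sqrt d$ in our lower bound is proved for deterministic algorithms, and it uses a number of actions exponential in $d$. For randomized algorithms facing a fixed hidden vector, or for few actions, Theorem~\ref{thm:actions} leaves a gap of $\sqrt d$.

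\xhdr{Three actions.} Our lower bounds use at least four actions. For $d=2$, the three-action lower bound of \cite{FMPW} matches our upper bound. We do not determine the optimal exponent for three actions when $d\ge3$.

\end{document}
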